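\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HC}{\mathcal{H}^{\mathrm{Cube}}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\step}[1]{\smallskip\noindent{\sc Step #1.}}

\begin{document}

\title[Discrete cubical homology of graphs with short cycles]
{Vanishing and Non-vanishing of Discrete Cubical Homology for Graphs with Short Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barcelo, Greene, Jarrah and Welker proved that a graph with no $3$-cycles and no $4$-cycles has trivial discrete cubical homology in all dimensions $d\ge 2$, and conjectured that the homology of any finite graph is trivial in high dimensions. We extend their theorem to graphs satisfying three local conditions that allow both kinds of cycle: the homology of such a graph is that of its discrete fundamental group. We also disprove the conjecture. The $16$-vertex Clebsch graph is a counterexample, and there is a finite triangle-free graph with non-trivial homology in every dimension, over every coefficient ring. Finally, a Cayley graph of a finite abelian group satisfies the conjecture only when it has the homotopy type of a torus.
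\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the discrete singular cubical homology $\HC(G)$ of a finite graph $G$. It was introduced by Barcelo, Capraro and White \cite{BCW} as a companion to the discrete homotopy groups $A_n(G)$ of \cite{BKLW}. Short cycles govern both theories. For example, $A_1(G)$ is the fundamental group of the complex $G^*$ obtained by attaching a $2$-cell to every $3$-cycle and $4$-cycle of $G$.

Barcelo, Greene, Jarrah and Welker \cite[Theorem 1.1]{BGJW} proved that $\HC_d(G)=0$ for all $d\ge2$ if $G$ has no such cycles, and Lutz \cite{Lutz} proved the analogue for $A_n(G)$. The strongest extension known to us is due to Liu and Yamagata \cite[Proposition 3.9]{LY}. They treat a triangle-free graph which is the $1$-skeleton of a finite non-positively curved cube complex and whose $4$-cycles all bound squares of that complex. For graphs in general, the following was proposed in \cite{BGJW19} and restated as \cite[Conjecture 1.2]{BGJW}.

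\begin{conjecture}\label{conj}
If $G$ is a finite graph, then $\HC_d(G)=0$ for all sufficiently large $d$.
\end{conjecture}

We enlarge the class of graphs to which the vanishing theorem applies, and we show that Conjecture~\ref{conj} is false.

A \emph{square} is an induced $4$-cycle. It is \emph{convex} if each of its two pairs of opposite vertices has exactly two common neighbors. A \emph{house} is a square together with a \emph{roof}, that is, a vertex adjacent to two consecutive vertices of the square and to no others. A \emph{$k$-wheel} is a chordless $k$-cycle together with a \emph{hub} adjacent to all its vertices. A \emph{corner} is the $3$-cube $Q_3$ with one vertex deleted; the three neighbors of the deleted vertex are its \emph{tips}.

\begin{definition}\label{tame}
A graph is \emph{tame} if
\begin{enumerate}
\item it has no induced house,
\item it has no induced $5$-wheel, and
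\item every induced corner lies in an induced $Q_3$ whose six faces are convex.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $G$ be a finite connected tame graph. Then
\[
\HC_d(G)\cong H_d(A_1(G);R)\qquad\text{for all } d\ge0,
\]
where $R$ is the coefficient ring and the right side is group homology. Moreover $A_n(G)=0$ for all $n\ge2$.
\end{theorem}

The graphs of \cite{BGJW}, \cite{Lutz} and \cite{LY} are tame. For the last of these, the link condition excludes $K_{2,3}$ and completes every corner. Tame graphs may also contain cliques and complete bipartite graphs of any size, and $A_1(G)$ may have torsion. None of the three conditions can be omitted (Proposition~\ref{sharp}). The theorem leads to the following vanishing results.

\begin{corollary}\label{vanish}
Let $G$ be a finite connected graph with maximum degree $\Delta\ge1$ and clique number $\omega$.
\begin{enumerate}
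\item If $G$ has no $4$-cycle, then $\HC_d(G)=0$ for $d\ge2$.
\item If $G$ has no square and no induced $5$-wheel, then $\HC(G)$ is the homology of the clique complex of $G$. In particular $\HC_d(G)=0$ for $d\ge\omega$.
\item If $G$ has no induced house, $4$-wheel, $5$-wheel or corner, then $\HC_d(G)=0$ for $d\ge2\Delta$.
\item Suppose that $G$ contains no triangle and no $K_{2,3}$, and that every induced corner lies in a $Q_3$. If $A_1(G)$ is torsion-free, then $\HC_d(G)=0$ for $d>\Delta$. Otherwise $\HC_d(G;\ZZ)\ne0$ for infinitely many $d$.
\end{enumerate}
\end{corollary}

By (1), the hypothesis on $3$-cycles in \cite[Theorem 1.1]{BGJW} is unnecessary. The next theorem shows that without the hypothesis on $4$-cycles there is no dimension, and no coefficient ring, for which vanishing survives.

\begin{theorem}\label{counter}
Conjecture~\ref{conj} is false over every non-zero ring $R$. More precisely:
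\begin{enumerate}
\item For each finite group $\Gamma$ there is a finite graph $G$ with $\HC_d(G)\cong H_d(\Gamma;R)$ for all $d$. In particular, the $16$-vertex Clebsch graph has $\HC_d(G;\ZZ)=\ZZ/2$ for every odd $d$.
\item There is a finite triangle-free graph $G$ such that $R$ is a direct summand of $\HC_d(G)$ for every $d\ge0$ and every $R$.
\item There is a finite connected graph $G$ with $A_1(G)=0$ such that $R$ is a direct summand of $\HC_d(G)$ for every even $d$ and every $R$.
\end{enumerate}
\end{theorem}

Two recent papers are close to this result. Wille \cite{Wille} realizes Eilenberg--MacLane spaces by graphs, in dimension one by an analogue of Milnor's construction; the point of Theorem~\ref{counter} is that the graphs are finite. Ivanov and Xu \cite{IX} construct finite graphs without injective $3$-cubes that have non-zero homology in some high dimension. Their result gives one such dimension for each graph, and so does not decide the conjecture.

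The graphs in (2) and (3) are Cayley graphs of abelian groups, as is the pentagon, the basic example of \cite{BGJW}. For this family we can say exactly when the conjecture holds. Here $\NN(G)$ is the CW complex built from the singular cubes of $G$ (see Section~\ref{background}).

\begin{theorem}\label{cayley}
Let $G$ be a connected Cayley graph of a finite abelian group. Then $\HC_d(G;\ZZ)=0$ for all large $d$ if and only if $\NN(G)$ is homotopy equivalent to a torus $(S^1)^n$ for some $n\ge0$.
\end{theorem}

Our main tool for Theorem~\ref{main} is a contraction of the universal cover along a breadth-first search tree, which takes the place of the subdivision map of \cite{BGJW}. The method comes from metric graph theory. Universal covers are built level by level, under other local hypotheses, in \cite{Bucolic,CCHO}. The fact that a suitable search tree defines a graph map is known for bridged graphs \cite{Chepoi97} and for median graphs \cite{BCCV}, and breadth-first search is applied to quadric complexes in \cite{Hoda}. We give a single self-contained argument for all tame graphs.

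Section~\ref{background} fixes definitions and treats coverings. Theorem~\ref{main} is proved in Section~\ref{contract}, Corollary~\ref{vanish} in Section~\ref{vanishing}, and Theorems~\ref{counter} and~\ref{cayley} in Section~\ref{nonvanishing}. Section~\ref{final} discusses the hypotheses and what remains open.

\section{Background: cubical homology and coverings}\label{background}

Graphs are simple and locally finite. We write $x\sim y$ if $x$ and $y$ are adjacent, $x\simeq y$ if they are adjacent or equal, and $N[x]=\{y: y\simeq x\}$. A \emph{graph map} is a map of vertices preserving $\simeq$. A \emph{walk} of length $k$ is a sequence $x_0\simeq x_1\simeq\dots\simeq x_k$.

A \emph{singular $d$-cube} is a graph map $\sigma:Q_d\to G$, where $Q_d$ is the cube graph on $\{0,1\}^d$. It is \emph{degenerate} if it is independent of some coordinate. Its faces $f_i^-\sigma$ and $f_i^+\sigma$ are obtained by setting the $i$th coordinate to $0$ and to $1$. Fix a commutative ring $R$ with identity. The groups $\HC_d(G)=\HC_d(G;R)$ are the homology of the free $R$-modules on singular cubes, modulo degenerate cubes, with boundary
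\[
\partial\sigma=\sum_{i=1}^d(-1)^i(f_i^-\sigma-f_i^+\sigma).
\]

Following \cite{BBLL}, let $\NN(G)$ be the space obtained by taking a copy of $[0,1]^d$ for each singular $d$-cube and gluing along faces and degeneracies. We write $[\sigma,s]$ for the point $s$ in the copy belonging to $\sigma$. This CW complex has one cell for each non-degenerate cube, and its cellular homology is $\HC(G)$. Its fundamental group consists of closed walks modulo those of length at most $4$, so it is $A_1(G)$.

The following notion is a reformulation of the coverings of \cite{KM}.

\begin{definition}
A graph map $p:\tG\to G$ is a \emph{covering} if
\begin{enumerate}
\item[(C1)] $p$ maps $N[x]$ bijectively onto $N[p(x)]$ for every $x$, and
\item[(C2)] $p(x)\simeq p(y)$ implies $x\simeq y$ whenever $d(x,y)\le3$.
\end{enumerate}
\end{definition}

A covering maps each induced subgraph of diameter at most $3$ isomorphically onto an induced subgraph. Also, closed walks of length at most $4$ lift to closed walks. Every closed walk in $Q_d$ can be made trivial by deleting backtracks and moving across $2$-faces. Hence a singular cube has a unique lift once the lift of one vertex is chosen, as in \cite[Section 4]{BGJW}. It follows that $\NN(\tG)\to\NN(G)$ is a covering of spaces.

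Call graph maps $g,g'$ \emph{adjacent} if $g(x)\simeq g'(x)$ for all $x$, and \emph{homotopic} if they are joined by a finite sequence of adjacent graph maps.

\begin{proposition}\label{aspherical}
Let $\tG\to G$ be a covering of connected graphs. Suppose that the inclusion of each finite subgraph of $\tG$ is homotopic to a constant map. Then $\NN(\tG)$ is contractible, the deck group is $A_1(G)$, and $\HC_d(G)\cong H_d(A_1(G);R)$ for all $d$.
\end{proposition}

\begin{proof}
If $g,g':H\to\tG$ are adjacent and $\sigma$ is a $d$-cube of $H$, then $g\sigma$ and $g'\sigma$ are the bottom and top of a $(d+1)$-cube. These cubes define a homotopy between $\NN(g)$ and $\NN(g')$. Each compact subset of $\NN(\tG)$ lies in $\NN(H)$ for a finite subgraph $H$, so all homotopy groups of $\NN(\tG)$ vanish. Thus $\NN(G)$ has contractible universal cover $\NN(\tG)$ and is a $K(A_1(G),1)$.
\end{proof}

\section{Contracting the Universal Cover of a Tame Graph}\label{contract}

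\begin{theorem}\label{parent}
Let $G$ be a connected tame graph. There are a covering $\tG\to G$ with $\tG$ connected, a vertex $o$ over any prescribed vertex of $G$, and a graph map $f:\tG\to\tG$ such that $f(o)=o$ and, for $x\ne o$, $f(x)$ is a neighbor of $x$ closer to $o$.
\end{theorem}

We first deduce our main theorem from this one.

\begin{proof}[Proof of Theorem~\ref{main}]
The maps $f^i$ and $f^{i+1}$ are adjacent, and on a finite subgraph $f^i$ is constant for large $i$. So Proposition~\ref{aspherical} applies. An element of $A_n(G)$ is represented by a graph map from an $n$-dimensional grid that sends the boundary to the base vertex. It lifts to $\tG$, as cubes do. For $n\ge2$ the boundary is connected, so the lift can be chosen to send it to $o$. Composing with the maps $f^i$ gives a based contraction.
\end{proof}

In a graph with a root $o$, the \emph{level} of $x$ is $d(o,x)$. The neighbors of $x$ of smaller level are its \emph{lower neighbors}, and they form the set $D(x)$. We use two conditions.
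\begin{enumerate}
\item[(T)] Two adjacent vertices of the same level have a common lower neighbor.
\item[(Q)] Two distinct lower neighbors of a vertex have a common lower neighbor.
\end{enumerate}

\begin{proposition}\label{cover}
Let $G$ be a connected tame graph. There is a covering $\tG\to G$, written $x\mapsto\bar x$, such that $\tG$ is connected and satisfies {\rm(T)} and {\rm(Q)} for a root $o$ over any prescribed vertex.
\end{proposition}

\begin{proof}
We construct graphs $B_1\subseteq B_2\subseteq\cdots$, each the ball of radius $r$ about $o$ in the next, and compatible maps $B_r\to G$ with these properties.
\begin{enumerate}
\item[(a)] If $x$ has level less than $r$, each neighbor of $\bar x$ is the image of a neighbor of $x$.
\item[(b)] Adjacent vertices have adjacent images. If $x,y$ are at distance at most $3$ in $B_r$ and $\bar x\simeq\bar y$, then $x\simeq y$.
\item[(c)] $B_r$ satisfies (T) and (Q).
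\end{enumerate}
The union of the $B_r$ is then the required covering. Let $B_1$ be the subgraph of $G$ induced on the prescribed vertex and its neighbors, and suppose that $B_r$ has been constructed.

A \emph{dart} is a pair $(w,z)$, where $w$ has level $r$ and $z$ is a neighbor of $\bar w$ that is not the image of a neighbor of $w$. We claim:
\begin{equation}\label{dart}
\text{if $(w,z)$ is a dart, $d_{B_r}(w,x)\le2$ and $\bar x\simeq z$, then $(x,z)$ is a dart.}
\end{equation}
Indeed, if some $y\simeq x$ had image $z$, then $y\sim w$ by (b), which is impossible. So $z$ is a neighbor of $\bar x$ that does not lift, and $x$ has level $r$ by (a). In particular, $z\not\simeq\bar x$ whenever $x$ has level less than $r$ and is within distance $2$ of $w$. This fact and (b) supply the non-adjacencies in $G$ used below.

Call two vertices of level $r$ \emph{close} if they have a common lower neighbor.

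\step{1} \emph{If $(w,z)$ and $(w',z)$ are darts and $d_{B_r}(w,w')\le2$, then $w$ and $w'$ are close.}

Suppose not. By (T), $w\not\simeq w'$, and a common neighbor $m$ of $w,w'$ must have level $r$. By (T) there are $x\in D(w)\cap D(m)$ and $x'\in D(m)\cap D(w')$. Then $x\not\sim w'$, $x'\not\sim w$ and $x\neq x'$.

If $z\not\sim\bar m$, then $\bar x$ is a roof on the square $(z,\bar w,\bar m,\bar w')$. So $z\sim\bar m$. If $x\sim x'$, then $\bar m$ is the hub of an induced $5$-wheel with rim $(z,\bar w,\bar x,\bar x',\bar w')$. If $x\not\sim x'$, then (Q) gives $y\in D(x)\cap D(x')$, and $\bar w$ is a roof on the square $(\bar m,\bar x,\bar y,\bar x')$. Both cases contradict tameness.

\step{2} \emph{If $(w,z)$, $(m,z)$ and $(w',z)$ are darts, and $m$ is close to both $w$ and $w'$, then $w$ and $w'$ are close.}

Suppose not, and choose $x\in D(w)\cap D(m)$ and $x'\in D(m)\cap D(w')$. Again $x\not\sim w'$, $x'\not\sim w$ and $x\ne x'$, and also $m\ne w,w'$. By Step 1, $d_{B_r}(w,w')\ge3$, so we may assume that $m\not\sim w$. Then $(z,\bar w,\bar x,\bar m)$ is a square.

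If $m\sim w'$, then $d_{B_r}(w,w')=3$, and $\bar w'$ is a roof on this square. If $x\sim x'$, then $\bar x'$ is a roof on it. So $m\not\sim w'$ and $x\not\sim x'$. We have $\bar w\ne\bar w'$, because only the first is adjacent to $\bar x$. We also have $\bar w\not\sim\bar w'$, because otherwise $\bar w'$ is again a roof.

Take $y\in D(x)\cap D(x')$ by (Q). The vertices $\bar m,z,\bar x,\bar x',\bar w,\bar w',\bar y$ now induce a corner with tips $\bar w,\bar w',\bar y$. By tameness the tips have a common neighbor, and by (a) it is the image of some $t\sim y$. Applying (b) to the walks $w,x,y,t$ and $w',x',y,t$ gives $t\sim w$ and $t\sim w'$. As $y$ has level $r-2$, the vertex $t$ has level $r-1$. So $w$ and $w'$ are close after all.

\step{3} \emph{Definition of $B_{r+1}$.}

Declare $(w,z)$ and $(w',z)$ equivalent if $w$ and $w'$ are close. By Step 2 this is an equivalence relation on darts. For each class add a \emph{new} vertex $u$, with $\bar u=z$, adjacent to every $w$ such that $(w,z)$ is in the class. Join two new vertices if they have a common lower neighbor and adjacent images. The vertices of $B_r$ are called \emph{old}.

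Properties (a), (c) and the first sentence of (b) hold by construction. Any two lower neighbors of a new vertex are close. From \eqref{dart} and Step 1 we obtain:
\begin{equation}\label{absorb}
\text{if $u$ is new, $w\in D(u)$, $d_{B_r}(w,x)\le2$ and $\bar x\simeq\bar u$, then $x\in D(u)$.}
\end{equation}
It remains to prove the second sentence of (b).

\step{4} \emph{If $a,b,c$ is a walk in $B_{r+1}$ and $\bar a\simeq\bar c$, then $a\simeq c$.}

We may assume $a\neq b\neq c$. Suppose first that $b$ is old. If $a,c$ are old, use (b) for $B_r$. If exactly one is new, use \eqref{absorb}. If both are new, then either $\bar a=\bar c$ and both are the class of the dart $(b,\bar a)$, or they are adjacent by definition.

Now suppose that $b$ is new. If $a,c$ are old, they are close, and (b) for $B_r$ applies. If $a$ is new and $c$ is old, take $w\in D(a)\cap D(b)$. It is close to $c$, so $c\in D(a)$ by \eqref{absorb}.

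Finally let $a,b,c$ all be new. Take $w\in D(a)\cap D(b)$, $w'\in D(b)\cap D(c)$ and $x\in D(w)\cap D(w')$. If $\bar w\simeq\bar c$, then $w\in D(c)$ by \eqref{absorb}, and the first case applies to $a,w,c$. The case $\bar w'\simeq\bar a$ is symmetric. Otherwise $w\ne w'$ and $\bar a\sim\bar c$. If $w\sim w'$, then $\bar x$ is a roof on the square $(\bar a,\bar w,\bar w',\bar c)$. If $w\not\sim w'$, then $\bar a$ is a roof on the square $(\bar b,\bar w,\bar x,\bar w')$. Both are impossible.

\step{5} \emph{If $a,b,c,d$ is a walk in $B_{r+1}$ and $\bar a\simeq\bar d$, then $a\simeq d$.}

We use induction on the number of new terms. If $\bar a\simeq\bar c$ or $\bar b\simeq\bar d$, apply Step 4 twice. So assume that $(\bar a,\bar b,\bar c,\bar d)$ is a square.

Suppose that two consecutive terms are new, and let $w$ be a common lower neighbor of them. Since $\bar w$ is not a roof, it is adjacent to a third vertex of the square. Up to reversing the walk there are three cases.
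\begin{itemize}
\item $w\sim a,b$ and $\bar w\sim\bar c$. Then $w\simeq c$ by Step 4, and induction applies to $a,w,c,d$.
\item $w\sim a,b$ and $\bar w\sim\bar d$. Then $w\simeq d$ by induction applied to $w,b,c,d$, and Step 4 applies to $a,w,d$.
\item $w\sim b,c$ and $\bar w\sim\bar a$. Then $w\simeq a$ by Step 4, and induction applies to $a,w,c,d$.
\end{itemize}

Suppose that no two consecutive terms are new. If $b$ or $c$ is new, its two neighbors in the walk are close, so it can be replaced by an old vertex. Thus we may assume that $b$ and $c$ are old. If $a$ and $d$ are old, use (b) for $B_r$. If exactly one is new, use \eqref{absorb}. If both were new, the image of a common lower neighbor of $b$ and $c$ would be a roof on the square. This completes the induction.
\end{proof}

For the rest of this section, $\tG$ is the graph just constructed.

\begin{lemma}\label{allroots}
The graph $\tG$ is tame, and satisfies {\rm(T)} and {\rm(Q)} for every choice of root.
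\end{lemma}

\begin{proof}
An induced house, $5$-wheel or corner of $\tG$ has diameter at most $3$, so it projects isomorphically to an induced subgraph of $G$. The cube that completes a projected corner lifts to $\tG$, and its faces remain convex by (C1). So $\tG$ is tame.

Consider a closed walk with maximum level $r\ge1$. By (T) we can remove its edges within level $r$, and then by (Q) its vertices of level $r$. Each change takes place across a closed walk of length at most $4$. Hence $A_1(\tG)=0$. Now apply Proposition~\ref{cover} to $\tG$ with any prescribed vertex. The resulting connected covering of $\tG$ must be an isomorphism.
\end{proof}

For an ordered edge $(a,b)$, let $W(a,b)=\{v: d(v,b)<d(v,a)\}$. These are the half-spaces of Djokovi\'c \cite{Dj}. The only neighbor of $a$ in $W(a,b)$ is $b$, so different edges leaving $a$ have different half-spaces.

\begin{lemma}\label{parallel}
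If $(a,b,b',a')$ is a convex square of $\tG$, then $W(a,b)=W(a',b')$.
\end{lemma}

\begin{proof}
A vertex forming a triangle with an edge of the square would either be a roof or violate convexity. So by (T), for any root, consecutive vertices of the square have different levels.

Take as root a vertex $v\in W(a,b)$, so that $b$ and $a$ have levels $k$ and $k+1$. Then $a'$ has level $k$ or $k+2$. If it has level $k+2$, then $b'$ has level $k+1$. If it has level $k$, then $a'$ and $b$ have a common lower neighbor by (Q), and by convexity this is $b'$. In both cases $v\in W(a',b')$. The reverse inclusion follows by symmetry.
\end{proof}

Return to the root $o$, and fix any linear order $\prec$ on the set of half-spaces. Put $f(o)=o$. We order the vertices by level, and within each level recursively, as follows. Suppose that level $r-1$ has been ordered. For $u$ of level $r$, let $f(u)$ be the first vertex of $D(u)$. For $u,u'$ of level $r$, put $u<u'$ if
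\[
f(u)<f(u'),\qquad\text{or}\qquad f(u)=f(u')=z\ \text{ and }\ W(z,u)\prec W(z,u').
\]
The next lemma says that $f$ is a graph map, and so completes the proof of Theorem~\ref{parent}.

\begin{lemma}\label{fellow}
Let $u$ have level $r\ge1$.
\begin{enumerate}
\item If $v\in D(u)$, then $f(v)\simeq f(u)$.
\item If $v\sim u$ has level $r$, then $f(v)\simeq f(u)$.
\item If $G$ has no induced corner and $w<v$ lie in $D(u)$, then $f(v)\sim w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear. Let $w<v$ lie in $D(u)$, put $y=f(v)$ and $z=f(w)$, and suppose that $y\not\sim w$. Then $z<y$, so $z\not\sim v$ and $r\ge3$.

If $w\sim v$, then $z\sim y$ by (2) at level $r-1$, and $u$ is a roof on the square $(w,z,y,v)$. So $w\not\sim v$. By (Q) choose $x\in D(w)\cap D(v)$, necessarily different from $y$ and $z$. By (1) at level $r-1$, the vertex $q=f(x)$ is adjacent to $y$ and $z$. Neither $y$ nor $z$ is adjacent to $x$, since it would be a roof on $(u,w,x,v)$. Also $z\not\sim y$, since otherwise $z$ is a roof on $(v,x,q,y)$. Hence $x,w,v,q,u,y,z$ induce a corner with tips $u,y,z$. This proves (3).

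Statement (1) is trivial if $v=f(u)$. So it suffices to obtain a contradiction in the situation above when $w=f(u)$. Let $t$ complete the corner to a cube with convex faces. Then $t\in D(u)$ and $y,z\in D(t)$. Since $w<t$, we have $z=f(w)\le f(t)\le z$. Therefore
\[
f(t)=z\qquad\text{and}\qquad W(z,w)\prec W(z,t).
\]
By (1) for $t$, the vertex $f(y)$ is adjacent to $z$ as well as to $y$. The face $(t,y,q,z)$ is convex, so $f(y)=q=f(x)$. Since $y$ is the first vertex of $D(v)$, we have $y<x$, and hence $W(q,y)\prec W(q,x)$. But Lemma~\ref{parallel} gives $W(q,y)=W(z,t)$ and $W(q,x)=W(z,w)$. This contradiction proves (1).

For (2), put $w=f(u)$ and $y=f(v)$, and suppose that $w\not\simeq y$. By symmetry assume $w<y$, so that $w\not\sim v$. If $y\sim u$, then $f(y)\sim w$ by (1), and $v$ is a roof on $(u,w,f(y),y)$. So $y\not\sim u$. By (T) choose $x\in D(u)\cap D(v)$. It differs from $w$ and $y$, and $q=f(x)$ is adjacent to both by (1). If $x\not\sim w$, then $v$ is a roof on $(u,w,q,x)$. If $x\not\sim y$, then $u$ is a roof on $(v,y,q,x)$. So $x$ is the hub of an induced $5$-wheel with rim $(u,w,q,y,v)$, a contradiction.
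\end{proof}

\section{Vanishing in High Dimensions}\label{vanishing}

By Theorem~\ref{main}, it is enough to find a contractible complex of small dimension on which $\pi=A_1(G)$ acts freely. We keep the notation of Section~\ref{contract}. For $u\in\tG$, let $H_u$ be the subgraph induced on the vertices $v\le u$, and let $L(u)$ be the set of neighbors of $u$ in $H_u$.

\begin{lemma}\label{dominate}
Suppose that $G$ has no induced house, $4$-wheel, $5$-wheel or corner, and let $u\ne o$. Then $L(u)\subseteq N[x]$ for some $x<u$. If $G$ has no square, we can take $x=f(u)$.
\end{lemma}

\begin{proof}
If $u$ has level $1$, take $x=o$. Otherwise let $w=f(u)$ and $E=L(u)\setminus D(u)$.

Each $h\in E$ is adjacent to $w$. Indeed, suppose not. Then $f(h)<w$, so $f(h)\not\sim u$, while $f(h)\sim w$ by Lemma~\ref{fellow}(2). A common lower neighbor of $f(h)$ and $w$ is then a roof on the square $(u,h,f(h),w)$.

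So if $D(u)\subseteq N[w]$, we can take $x=w$. By (Q), this is always the case when $G$ has no square. If $E=\emptyset$, Lemma~\ref{fellow}(3) allows us to take $x=f(v)$, where $v$ is the last vertex of $D(u)$.

In the remaining case, choose $h\in E$ and $v\in D(u)$ with $v\not\simeq w$. By (Q), distinct non-adjacent vertices $s,s'\in D(u)$ lie on a square with $u$ and a lower vertex. As there is no roof on this square, a vertex of $E$ adjacent to one of $s,s'$ is adjacent to both. Hence every vertex of $E$ is adjacent to $w$ and $v$. For the same reason, a vertex of $D(u)$ not adjacent to $h$ must be adjacent to $w$ and $v$. So any $s\in L(u)\setminus N[h]$ would give a square $(h,w,s,v)$ with hub $u$. There is no induced $4$-wheel, so we can take $x=h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{vanish}]
In each case $G$ is tame.

(2) By Lemma~\ref{dominate}, the link of $u$ in the clique complex of $H_u$ is a cone with apex $f(u)$. By induction these clique complexes are contractible, and so is their union, the clique complex of $\tG$. It covers the clique complex of $G$ with deck group $\pi$.

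(1) Here (2) applies, and the maximal cliques are edges and edge-disjoint triangles. So the clique complex collapses to a graph.

(3) For a graph $H$, let $Y(H)$ be the simplicial complex generated by the sets $A\cup B$, where $A,B$ are non-empty sets of vertices with $a\simeq b$ for all $a\in A$ and $b\in B$. Take $x$ as in Lemma~\ref{dominate}. Sending $u$ to $x$ and fixing all other vertices is a graph map $H_u\to H_u-u$, so it induces a simplicial retraction $Y(H_u)\to Y(H_u-u)$.

This retraction is contiguous to the identity. Indeed, if $u\in A\setminus B$, then $x$ can be added to $A$. If $u\in A\cap B$, then $A\cup B\cup\{x\}$ lies in the face $\{u,x\}\cup L(u)$. By induction every $Y(H_u)$ is contractible, and hence so is $Y(\tG)$.

A face of $Y(\tG)$ has at most $2\Delta$ vertices and diameter at most $2$. A non-trivial deck transformation moves every vertex by more than $3$. So $\pi$ acts freely on a contractible complex of dimension less than $2\Delta$.

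(4) The graph $\tG$ has no triangles, so it is bipartite by (T). It satisfies (Q) for every root and contains no $K_{2,3}$. Such a graph is median \cite{BC}, and so it is the $1$-skeleton of a CAT(0) cube complex $Z$ \cite[Theorem 6.1]{Chepoi00}, of dimension at most $\Delta$. Since $\pi$ acts freely on the vertices, its stabilizers on $Z$ have order at most $2^\Delta$. If $\pi$ is torsion-free, the action on $Z$ is free.

Otherwise $\pi$ has a subgroup $C$ of prime order $\ell$, which fixes a point of $Z$. We use a theorem of L\"uck and Oliver \cite[Corollary 2.7]{LO}: a finite-dimensional proper $\pi$-complex with stabilizers of bounded order carries a non-zero equivariant complex vector bundle whose fibers are multiples of the regular representations of the stabilizers. As $Z$ is contractible, the Borel construction turns this into a bundle over $B\pi$. Its restriction to $BC$ has total Chern class $(1-y^{\ell-1})^m$ modulo $\ell$, where $m\ge1$ and $y$ generates $H^2(C;\ZZ/\ell)$. Since $y$ is not nilpotent, $H^*(\pi;\ZZ/\ell)$ contains a non-nilpotent class of positive degree. Hence $H_d(\pi;\ZZ)\ne0$ for infinitely many $d$.
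\end{proof}

\section{Non-vanishing in Infinitely Many Dimensions}\label{nonvanishing}

\begin{proof}[Proof of Theorem~\ref{counter}(1)]
Let $\tG$ have vertex set $\Gamma^5$, two vertices being adjacent if they differ in exactly one coordinate. Resetting the coordinates to the identity one at a time is a homotopy from the identity map to a constant map.

The group $\Gamma$ acts by diagonal left multiplication, and $d(x,gx)=5$ for $g\neq1$. Let $G$ be the graph of orbits, two orbits being adjacent if they have adjacent representatives. The quotient map satisfies (C1). It also satisfies (C2), because $d(x,y)\le3$ and $y\simeq gx$ force $g=1$. Now apply Proposition~\ref{aspherical}. For $\Gamma=\ZZ/2$, the graph $G$ is $Q_5$ with antipodal vertices identified, which is the Clebsch graph.
\end{proof}

These examples have no rational homology in positive dimensions. To obtain some, we imitate the theorem of Dold and Thom \cite{DT}, by which the free abelian group on a $2$-sphere is a $K(\ZZ,2)$.

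In a Cayley graph of an abelian group, a $p$-cube $\sigma$ and a $q$-cube $\tau$ determine a $(p+q)$-cube
\[
(\sigma*\tau)(x,y)=\sigma(x)+\tau(y).
\]
This product is associative, is defined on chains modulo degenerate cubes, and satisfies $\partial(\sigma*\tau)=\partial\sigma*\tau+(-1)^p\sigma*\partial\tau$.

Let $K$ be the \emph{Greene sphere}. Its graph consists of an $8$-cycle and two poles, one joined to the even vertices of the cycle and the other to the odd vertices. This graph is bipartite and has exactly eight $4$-cycles. They bound the faces of a cell decomposition of $S^2$, which we orient coherently. Write $C_i(K)$ for the integral cellular chains, and $\|\cdot\|$ for the sum of the absolute values of the coefficients.

\begin{definition}
For $m\in\{3,5\}$, let $X_m$ be the Cayley graph of the group
\[
\Big\{\textstyle\sum_v a_v v\in C_0(K)\otimes\ZZ/m:\ \sum_v a_v=0\Big\}
\]
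with respect to the generators $u-v$, for $u\sim v$ in $K$.
\end{definition}

This is a connected graph with $m^9$ vertices. We show that $X_5$ satisfies Theorem~\ref{counter}(2) and that $X_3$ satisfies Theorem~\ref{counter}(3).

Give the $1$-cube $(a,a+u-v)$ the \emph{label} $[v,u]\in C_1(K)$, and extend this to a linear map $\lambda$ on integral $1$-chains. The label of a closed walk is a cycle modulo $m$. Suppose that the walk has length at most $4$. If its label is non-zero modulo $m$, then its support is a $4$-cycle, with each edge used once. So the label is one of
\begin{equation}\label{labels}
0,\qquad \pm\partial s\ \ (s\text{ a face}),\qquad 3e\ \ (e\text{ an oriented edge, and }m=3).
\end{equation}
The label of a triangle has odd norm, so $X_5$ is triangle-free. For a $2$-cube $\sigma$, put $c(\sigma)=\pm1$ if $\lambda(\partial\sigma)=\pm\partial s$ for a face $s$, and put $c(\sigma)=0$ otherwise.

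\begin{lemma}\label{area}
The cochain $c$ is a translation-invariant integral cocycle. It vanishes on products of two $1$-cubes, and there is a $2$-cycle $z$ with $c(z)=8$.
\end{lemma}

\begin{proof}
Translation invariance is clear. Opposite edges of a product of two $1$-cubes have the same label, so $c$ vanishes on it.

Let $\tau$ be a $3$-cube. Apply \eqref{labels} to its six faces in the identity $\lambda(\partial\partial\tau)=0$. This gives chains $\alpha\in C_2(K)$ and $\gamma\in C_1(K)$ with
\[
\partial\alpha+3\gamma=0,\qquad \|\alpha\|+\|\gamma\|\le6,
\]
such that $c(\partial\tau)$ is the sum of the coefficients of $\alpha$. The chain $\alpha$ is a cycle modulo $3$ and misses one of the eight faces. So $\alpha=3\beta$ for some $\beta$, and $\gamma=-\partial\beta$. If $\beta\ne0$, then $\gamma$ is a non-zero $1$-cycle, and $\|\alpha\|+\|\gamma\|\ge3+4$. Hence $\alpha=0$ and $c(\partial\tau)=0$.

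Choose a singular $2$-cube of the graph of $K$ for each oriented face. The boundary of their sum is a combination of chains $(u,v)+(v,u)$. Each such chain is the boundary of the $2$-cube with value $v$ at $(1,0)$ and value $u$ elsewhere. Correcting by these cubes gives a cycle. For a fixed vertex $v_0$ of $K$, the map $v\mapsto v-v_0$ is a graph map to $X_m$ that preserves labels. The image $z$ of our cycle has $c(z)=8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}(2) and (3)]
We use the cup product of cubical cochains \cite{Serre}. The value of $c_1\cup\dots\cup c_k$ on a cube is a sum over the ordered partitions $(I_1,\dots,I_k)$ of its coordinates with $|I_j|=\deg c_j$. Each term is the sign of the partition times the product of the values of the $c_j$. Here $c_j$ is evaluated on the face whose free coordinates are $I_j$, with the earlier blocks set to $1$ and the later blocks set to $0$.

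Evaluate $c^k$ on a product $\sigma_1*\dots*\sigma_k$ of $2$-cubes. By Lemma~\ref{area}, a term vanishes unless each block is the pair of coordinates of a single factor. There are $k!$ such partitions, all even, and each contributes $c(\sigma_1)\cdots c(\sigma_k)$. Therefore
\[
c^k(z^{*k})=k!\,8^k\ne0 .
\]

For $m=5$, fix an edge $[v,u]$ of $K$. For a $1$-cube $\rho$, let $\theta(\rho)$ be the coefficient of $u$ in $\partial\lambda(\rho)$. By \eqref{labels}, $\theta$ is a translation-invariant cocycle. Five steps along the generator $u-v$ form a cycle $y$ with $\theta(y)=5$. The same computation gives
\[
(c^k\cup\theta)(z^{*k}*y)=5\cdot k!\,8^k\ne0 .
\]

Thus $\HC_d(X_5;\ZZ)$ has an element of infinite order for every $d$, and $\HC_d(X_3;\ZZ)$ has one for every even $d$. These groups are finitely generated, so they have $\ZZ$ as a direct summand. The universal coefficient theorem gives the statements for $R$.

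It remains to show that $A_1(X_3)=0$. Two consecutive steps of a walk can be interchanged across a closed walk of length $4$, and three equal steps form a triangle. So the class of a closed walk depends only on its label modulo $3$. This label is a cycle modulo $3$, and hence a sum of face boundaries. Each face boundary is the label of a closed walk of length $4$.
\end{proof}

The product $*$ also explains why such examples are typical among Cayley graphs.

\begin{proof}[Proof of Theorem~\ref{cayley}]
One implication is clear. For the other, note that
\[
[\sigma,s]\cdot[\tau,t]=[\sigma*\tau,(s,t)]
\]
defines a continuous product on $\NN(G)$ with unit the vertex $0$.

We show that it is homotopy commutative. Given $\sigma$ and $\tau$, define a singular cube by
\[
\rho(x,y,x')=\sigma(\min(x,x'))+\tau(y),
\]
where the minimum is taken coordinatewise. For $-1\le\epsilon\le1$, put
\[
h_\epsilon([\sigma,s],[\tau,t])=\big[\rho,\,(\max(s,\epsilon),\ t,\ \max(s,-\epsilon))\big],
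\]
again coordinatewise. This respects degeneracies, the faces of $\tau$, and the faces $s_i=1$. If $s_i=0$, then one of the two coordinates derived from $s_i$ is $0$, and the corresponding face of $\rho$ is independent of the other. So these faces are respected too, and $h$ is well defined. It is a homotopy from $[\sigma*\tau,(s,t)]$ at $\epsilon=-1$ to $[\tau*\sigma,(t,s)]$ at $\epsilon=1$.

Suppose that $\HC_d(G;\ZZ)=0$ for large $d$. Then the total integral homology of $\NN(G)$ is finitely generated. We use three classical results.
\begin{itemize}
\item A nilpotent space, in particular a connected H-space, with finitely generated total integral homology is finitely dominated \cite{Mislin}.
\item The product of a finitely dominated space with $S^1$ has the homotopy type of a finite complex \cite{Mather}.
\item A connected, non-contractible finite complex that is a homotopy commutative H-space has the homotopy type of a torus \cite{Hubbuck}.
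\end{itemize}
Together they show that $\NN(G)\times S^1$ has the homotopy type of a torus. Hence $\NN(G)$ is aspherical, and its fundamental group is free abelian of finite rank.
\end{proof}

\section{Final Remarks}\label{final}

Each condition in Definition~\ref{tame} is needed for Theorem~\ref{main}.

\begin{proposition}\label{sharp}
The graphs of the cuboctahedron, the icosahedron and the Greene sphere have $A_1=0$ and $\HC_2(\,\cdot\,;\ZZ)\ne0$. They satisfy all the conditions of Definition~\ref{tame} except {\rm(1)}, {\rm(2)} and {\rm(3)}, respectively.
\end{proposition}

\begin{proof}
The cuboctahedron has degree $4$, and no two of its squares share an edge. The icosahedron has no squares, and the Greene sphere has no triangles. So the remaining conditions hold in each case.

Each graph is the $1$-skeleton of a sphere with triangular or quadrilateral faces, so $A_1=0$. The numbers of faces are $14$, $20$ and $8$. A closed walk of length at most $4$ bounds a unique cellular chain supported on at most $k$ faces, where $k=1,2,1$ respectively. Assign this chain to each singular $2$-cube. The boundary of a $3$-cube is sent to a cycle supported on at most $6k$ faces, which must be zero. So we obtain a map $\HC_2(G;\ZZ)\to H_2(S^2;\ZZ)$. It is onto by the construction of $z$ in Lemma~\ref{area}.
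\end{proof}

Tameness is not a necessary condition, and we have not characterized the graphs for which $\NN(G)$ is aspherical. A natural further extension of \cite[Theorem 1.1]{BGJW} would say that $\HC(G)$ is the ordinary homology of $G^*$ whenever $G^*$ is aspherical. We can neither prove nor disprove this, even when $G^*$ is a disc.

Our counterexamples to Conjecture~\ref{conj} come from torsion in $A_1(G)$ or from a group structure on $G$. We do not know whether the conjecture holds for planar graphs, or even for the Greene sphere. More generally, we know of no finite graph that satisfies the conjecture over $\ZZ$ and for which $\NN(G)$ is not aspherical. Theorem~\ref{cayley} shows that there is none among Cayley graphs of abelian groups, and the theorem of Ivanov and Xu \cite{IX} that $\NN(G)$ is never homotopy equivalent to $S^2\vee S^2$ points in the same direction.

\end{document}
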